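\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Sur}{Sur}

\title{A short proof of universality for cokernels of partially random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rajagopal showed that the cokernel of an $n\times(n+u)$ matrix over $\Z_p$ with independent entries has the Cohen--Lenstra limiting distribution provided that all but $\alpha n$ entries of each column and all but $\beta n$ entries of each row are $\varepsilon$-balanced, where $\alpha+\beta<1$. We give a short, self-contained proof of this theorem, of its extension to columns with dependent entries, and of his theorem on band matrices. In place of the moments indexed by all finite abelian $p$-groups, we estimate a single sum over $\F_p^n$. The argument also lowers the band width from $\log(n)^{1+\delta}$ to $C\log n$, which is optimal up to the constant.
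\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an integer $u\ge0$. The \emph{Cohen--Lenstra distribution} gives a finite abelian $p$-group $B$ the probability
\[
\mu_u(B)=\frac{\prod_{i=1}^\infty(1-p^{-i-u})}{|B|^u\,|\Aut(B)|}.
\]
For odd $p$, Cohen and Lenstra \cite{CL84} predicted that $\mu_0$ and $\mu_1$ govern the $p$-parts of the class groups of imaginary and real quadratic fields, respectively. The same distributions arise from the cokernels $\cok(M)=\Z_p^n/M\Z_p^{n+u}$ of random $n\times(n+u)$ matrices. Friedman and Washington \cite{FW89} discovered this for square Haar-random matrices, and Wood \cite{Wood19} found that the laws of the entries hardly matter.

\begin{definition}
Let $\varepsilon>0$. A random element of $\Z_p$ is \emph{$\varepsilon$-balanced} if no residue class mod $p$ has probability greater than $1-\varepsilon$, and is \emph{$\varepsilon$-degenerate} if some class does.
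\end{definition}

Wood's theorem says that if the entries of the $n\times(n+u)$ matrices $M(n)$ are independent and $\varepsilon$-balanced, then
\begin{equation}\label{eqCL}
\lim_{n\to\infty}\P(\cok(M(n))\simeq B)=\mu_u(B)\quad\text{for every finite abelian $p$-group $B$.}
\end{equation}
Rajagopal \cite{R26} proved three theorems in which \eqref{eqCL} survives although many entries are degenerate. We give one elementary proof of all three. Throughout, $p$, $u$ and $\varepsilon$ are fixed.

\subsection{Matrices with independent entries}
The main theorem places no restriction on the positions of the degenerate entries beyond their number in each row and column.

\begin{theorem}[{\cite[Theorem 1.4]{R26}}]\label{thmmain}
Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. Suppose that $M(n)$ is a random $n\times(n+u)$ matrix over $\Z_p$ with independent entries, and that the number of $\varepsilon$-degenerate entries is at most $\alpha n$ in every column and at most $\beta n$ in every row. Then \eqref{eqCL} holds.
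\end{theorem}

Far fewer balanced entries are needed when they surround the diagonal.

\begin{theorem}\label{thmband}
There is a constant $C=C(p,\varepsilon)$ with the following property. Suppose that $M(n)$ is a random $n\times n$ matrix over $\Z_p$ with independent entries, and that $M(n)_{ij}$ is $\varepsilon$-balanced whenever $|i-j|\le C\log n$. Then \eqref{eqCL} holds with $u=0$.
\end{theorem}

This contains \cite[Theorem 1.5]{R26}, which has $\log(n)^{1+\delta}$, for a fixed $\delta>0$, in place of $C\log n$. The order $\log n$ cannot be lowered: M\'esz\'aros \cite{M24} proved that for Haar-random entries in the band $|i-j|\le w_n$ and zeros elsewhere, \eqref{eqCL} is equivalent to $w_n-\log_pn\to\infty$.

Kang, Lee and Yu \cite{KLY24} asked how small a set of positions can be if \eqref{eqCL} is to hold for all square matrices with independent $\varepsilon$-balanced entries in those positions and zeros elsewhere. At least $(1-o(1))n\log_pn$ positions are needed by \cite[Theorem 4.1]{KLY24}. Theorem \ref{thmband} therefore shows that the answer has order $n\log n$, as was suggested in \cite[Section 1.1]{R26}.

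\subsection{Matrices with dependence inside columns}
In the most general model, each column has independent coordinates in a basis of its own.

\begin{itemize}
\item[$(\star)$] For each $1\le j\le n+u$, let $v_1^j,\dots,v_n^j$ be a deterministic basis of $\Z_p^n$. The $j$th column of $M(n)$ is $\sum_{i=1}^n\xi_{ij}v_i^j$, where the $\xi_{ij}$ are independent random elements of $\Z_p$. Put
\[
I_j=\{i:\xi_{ij}\text{ is $\varepsilon$-balanced}\}\qquad\text{and}\qquad W_j=\langle v_i^j:i\in I_j\rangle\subseteq\Z_p^n.
\]
\end{itemize}
All of these data may vary with $n$. This is the model $(\star)$ of \cite{R26}, where the $v_i^j$ appear as the columns of a matrix $A_j^{-1}\in\GL_n(\Z_p)$.

\begin{theorem}[{\cite[Theorem 1.6]{R26}}]\label{thmdep}
Fix $\alpha,\beta>0$ with $\alpha+\beta<1$, and let $M(n)$ be as in $(\star)$. Suppose that $|I_j|\ge(1-\alpha)n$ for every $j$, and that $\Z_p^n$ has a basis $u_1,\dots,u_n$ such that each $u_i$ lies outside $W_j$ for at most $\beta n$ indices $j$. Then \eqref{eqCL} holds.
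\end{theorem}

A matrix with independent entries satisfies $(\star)$ with $v_i^j=e_i$, the standard basis, and we always make this choice for such a matrix. Then $e_i\in W_j$ exactly when the $(i,j)$ entry is $\varepsilon$-balanced, so Theorem \ref{thmmain} is the case $u_i=e_i$ of Theorem \ref{thmdep}.

\subsection{Methods and Outline}
The proof in \cite{R26}, which is the only earlier one that we know, computes the limit of $\E(\#\Sur(\cok(M(n)),G))$ for every finite abelian $p$-group $G$ and then applies Wood's theorem that these moments determine the distribution \cite{Wood17,Wood19}. Most of its work arises because one surjection can be concentrated on different subgroups of $G$ for different columns.

We instead reveal the first $n-k$ columns, for a large constant $k$. If they are linearly independent mod $p$, then the quotient by them is $\Z_p^k$, and $\cok(M(n))$ is the cokernel of a $k\times(k+u)$ matrix. This small matrix is close to Haar-random unless some nonzero vector annihilating the revealed columns mod $p$ is sparse. Both linear dependence and sparse annihilators are controlled by one first moment over $\F_p$. As a result we need no theorem on moments, no depths or robust images, and no stratification of surjections. We do not recover the estimates for general $G$-moments that serve as intermediate results in \cite[Section 2]{R26}.

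Section \ref{sectcolumns} records a standard Fourier bound, and Section \ref{sectreduction} reduces the three theorems to an estimate for a sum over $\F_p^n$. Section \ref{secta} proves this estimate in the setting of Theorem \ref{thmdep}. Section \ref{sectb} deduces it for band matrices by cutting the band into square blocks. No result from the literature is used in these proofs.

Several of the ideas come from earlier work. Revealing columns and ruling out sparse normal vectors is a well-established strategy; see Kahn--Koml\'os \cite{KK01} for ranks, and Maples \cite{Maples13} and Nguyen--Wood \cite{NW22} for cokernels. Recent proofs of universality without moments are due to Lvov \cite{Lvov26}, for i.i.d.\ entries in a finite local ring, and Shen \cite{Shen26}, for symmetric and alternating matrices. When all entries are balanced, our sum is of the kind studied by Bl\"omer, Karp and Welzl \cite{BKW97}. In Section \ref{secta}, the threshold $\theta$, the covering of most of the $u_i$ by boundedly many $W_j$, and the saving obtained from the columns with $u_i\in W_j$ are adapted from \cite[Section 5]{R26}. Section \ref{sectb} shares with \cite[Lemma 6.6]{R26} the observation that the ends of a run of zeros are costly. Finally, Jang, Kaplan, Lee and Yu \cite{JKLY26} conjectured, and proved in several cases, that for Haar-random matrices with prescribed zeros \eqref{eqCL} is decided by the probability of nonsingularity mod $p$. Lemma \ref{lemreduction} is in the same spirit, but has a different hypothesis and does not settle their conjecture.

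\section{Bounding \texorpdfstring{$\P(xM_j=0)$}{P(xMj = 0)}}\label{sectcolumns}

\subsection{Notation and Conventions}
Let $M=M(n)$ be as in $(\star)$, with columns $M_1,\dots,M_{n+u}$, and write $[n]=\{1,\dots,n\}$. We assume $\varepsilon\le1-1/p$, since otherwise there are no $\varepsilon$-balanced variables. In particular, Haar-random elements of $\Z_p$ are $\varepsilon$-balanced.

A bar denotes reduction mod $p$. Elements $x\in\F_p^n$ are row vectors, viewed as linear maps $\Z_p^n\to\F_p$, and $|x|$ is the number of nonzero coordinates of $x$. The \emph{weight of $x$ for column $j$} is
\[
w_j(x)=\#\{i\in I_j:xv_i^j\ne0\}.
\]
For a power $a>1$ of $p$, put $\rho_a=\exp(-\varepsilon/a^2)$. If $\zeta^a=1$ and $z\in\Z_p$, then $\zeta^z$ is defined by reducing $z$ mod $a$. We abbreviate $\rho=\rho_p$ and set
\[
f(t)=1+(p-1)\rho^t\qquad(t\ge0).
\]
This function decreases strictly from $f(0)=p$ towards $1$. Define $\kappa>0$ by $f(1)=p^{1-\kappa}$.

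\subsection{The estimate for one column}
The following lemma is essentially \cite[Lemma 4.2]{Wood17}.

\begin{lemma}\label{lemfourier}
Let $a$ be a power of $p$, let $\zeta\ne1$ be an $a$th root of unity, and let $y\in\Z_p^n$ be a row vector. Then $|\E(\zeta^{yM_j})|\le\rho_a^{w_j(\ol y)}$. Consequently, $\P(xM_j=0)\le f(w_j(x))/p$ for all $x\in\F_p^n$.
\end{lemma}

\begin{proof}
By independence, $\E(\zeta^{yM_j})=\prod_i\E(\omega_i^{\xi_{ij}})$, where $\omega_i=\zeta^{yv_i^j}$. Let $i$ be an index counted by $w_j(\ol y)$. Then $yv_i^j$ is a unit, so $\omega_i\ne1$. If $\xi'$ is an independent copy of $\xi=\xi_{ij}$, then $\xi-\xi'$ is a unit with probability at least $\varepsilon$, and in that case $\omega_i^{\xi-\xi'}\ne1$. Hence
\[
|\E(\omega_i^{\xi})|^2=\E\big(\operatorname{Re}\omega_i^{\xi-\xi'}\big)\le1-\varepsilon\big(1-\cos(2\pi/a)\big)\le1-8\varepsilon/a^2\le\rho_a^2.
\]
The other factors have modulus at most $1$, which gives the first claim. For the second, lift $x$ to $y\in\Z_p^n$ and use $\P(xM_j=0)=p^{-1}\sum_{\zeta^p=1}\E(\zeta^{yM_j})$.
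\end{proof}

\section{Reduction to a sum over \texorpdfstring{$\F_p^n$}{vectors mod p}}\label{sectreduction}

Here we state our main estimate and derive the theorems from it.

\begin{definition}
For $M$ as in $(\star)$ and $x\in\F_p^n$, let
\[
\Phi(x)=\prod_{j=1}^{n+u}f(w_j(x))\qquad\text{and}\qquad S(M)=p^{-n}\sum_{x\in\F_p^n\setminus\{0\}}\Phi(x).
\]
\end{definition}

Since $\Phi\ge1$, we always have $S(M)\ge1-p^{-n}$. For our matrices this is close to an equality.

\begin{proposition}\label{mainprop}
\leavevmode
\begin{enumerate}
\item[(a)] If $M(n)$ is as in Theorem \ref{thmdep}, then there is $c>0$ such that $S(M(n))\le1+e^{-cn}$ for all large $n$.
\item[(b)] If $M(n)$ is as in Theorem \ref{thmband}, with $C$ large enough in terms of $p$ and $\varepsilon$, then $S(M(n))\le1+o(1)$.
\end{enumerate}
\end{proposition}

We will compare $\cok(M)$ with the cokernel of a small Haar-random matrix, so we first recall the computation of Friedman and Washington \cite{FW89}, in its rectangular form.

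\begin{lemma}\label{lemhaar}
Let $H_k$ be a Haar-random $k\times(k+u)$ matrix over $\Z_p$, and let $B$ be a finite abelian $p$-group. Then $\P(\cok(H_k)\simeq B)\to\mu_u(B)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
There are $\#\Sur(\Z_p^k,B)/|\Aut(B)|$ submodules $\Lambda\subseteq\Z_p^k$ with $\Z_p^k/\Lambda\simeq B$. All columns of $H_k$ lie in a given $\Lambda$ with probability $|B|^{-k-u}$. Conditioned on this, they are independent and Haar-random in $\Lambda\simeq\Z_p^k$. They generate $\Lambda$ if and only if they span $\Lambda/p\Lambda$, which has probability $\prod_{i=1}^k(1-p^{-i-u})$. Multiply these three quantities and use $\#\Sur(\Z_p^k,B)/|B|^k\to1$.
\end{proof}

\begin{lemma}\label{lemreduction}
If $M(n)$ is as in $(\star)$ and $S(M(n))\le1+o(1)$, then \eqref{eqCL} holds.
\end{lemma}

\begin{proof}
Fix $B$ and positive integers $k$ and $d$; each $o(1)$ below refers to $n\to\infty$ with these fixed. Let $N$ consist of the first $n-k$ columns of $M$, and let $K=\{x\in\F_p^n:xN=0\}$. Since the columns are independent and $f\ge1$, Lemma \ref{lemfourier} gives
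\begin{equation}\label{eqkernel}
\P(x\in K)\le p^{k-n}\Phi(x).
\end{equation}

\textbf{Step 1:} \emph{Usually $\dim K=k$.} We always have $\dim K\ge k$, while $\E(|K|)\le1+p^kS(M)$ by \eqref{eqkernel}. Therefore
\[
(p^{k+1}-p^k)\,\P(\dim K>k)\le\E(|K|)-p^k\le1+o(1),
\]
and so $\P(\dim K>k)\le p^{-k}+o(1)$.

\textbf{Step 2:} \emph{Usually the nonzero vectors of $K$ have large weights.} Let $L$ be the set of nonzero $x\in\F_p^n$ with $w_j(x)\le d$ for some $j\in[n+u]$. For $x\in L$ we have $\Phi(x)-1\ge\rho^d$, and hence $\Phi(x)\le(1+\rho^{-d})(\Phi(x)-1)$. By \eqref{eqkernel} and $\Phi\ge1$,
\[
\P(K\cap L\ne\emptyset)\le(1+\rho^{-d})\,p^{k-n}\sum_{x\ne0}(\Phi(x)-1)=(1+\rho^{-d})\,p^k\big(S(M)-1+p^{-n}\big)=o(1).
\]

\textbf{Step 3:} \emph{The remaining columns equidistribute in $\cok(N)$.} Condition on a value of $N$ for which $\dim K=k$ and $K\cap L=\emptyset$. This does not change the joint law of the other columns. The columns of $N$ are linearly independent mod $p$, so they extend to a basis of $\Z_p^n$. Hence their span is the kernel of a surjective linear map $T\colon\Z_p^n\to\Z_p^k$, and $\cok(M)\simeq\cok(Y)$ for the $k\times(k+u)$ matrix
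\[
Y=(TM_{n-k+1},\dots,TM_{n+u}).
\]
Let $a=p|B|$. A finitely generated $\Z_p$-module $G$ is a direct sum of cyclic modules, so $G\simeq B$ if and only if $G/aG\simeq B$. Thus the event $\cok(Y)\simeq B$ depends only on $Y$ mod $a$.

Every nontrivial character of $(\Z/a\Z)^k$ can be written as $z\mapsto\zeta^{\lambda z}$, where $\zeta\ne1$ is an $a$th root of unity and the row vector $\lambda\in\Z^k$ is nonzero mod $p$; any common power of $p$ in $\lambda$ is absorbed into $\zeta$. As $T$ is surjective and $TN=0$, the vector $\ol{\lambda T}$ is a nonzero element of $K$. All its weights therefore exceed $d$, and Lemma \ref{lemfourier} gives $|\E(\zeta^{\lambda TM_j})|\le\rho_a^d$ for $j>n-k$. The columns of $Y$ are independent, so every nontrivial Fourier coefficient of the law of $Y$ mod $a$ has modulus at most $\rho_a^d$. By Fourier inversion, $Y$ mod $a$ takes each of its $a^{k(k+u)}$ possible values with probability within $\rho_a^d$ of $a^{-k(k+u)}$.

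Since $H_k$ mod $a$ is uniform, the three steps together yield
\[
\limsup_{n\to\infty}\big|\P(\cok(M(n))\simeq B)-\P(\cok(H_k)\simeq B)\big|\le p^{-k}+a^{k(k+u)}\rho_a^d.
\]
Let $d\to\infty$, then let $k\to\infty$ and apply Lemma \ref{lemhaar}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmmain}, \ref{thmband} and \ref{thmdep} assuming Proposition \ref{mainprop}]
By Lemma \ref{lemreduction}, part (a) gives Theorem \ref{thmdep}, and with it the special case Theorem \ref{thmmain}. Part (b) gives Theorem \ref{thmband}.
\end{proof}

\section{Proof of Proposition \ref{mainprop}({\normalfont a})}\label{secta}

We sort the vectors $x$ by the number of columns for which they have small weight. The more such columns there are, the larger $\Phi(x)$ can be, but the fewer choices there are for $x$.

\begin{proof}[Proof of Proposition \ref{mainprop}(a)]
Fix $\theta$ with $\beta<\theta<1-\alpha$. Choose first a large integer $\ell$ and then a small $h>0$ so that
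\begin{equation}\label{eqconstants}
\alpha+\theta+h<1\qquad\text{and}\qquad\ell h+(\beta/\theta)^\ell<\kappa(1-\beta).
\end{equation}
For $0<\eta<1$, the number of $y\in\F_p^n$ with $|y|\le\eta n$ is at most $\sum_y\eta^{|y|-\eta n}\le(\eta^{-\eta}(1+p\eta))^n$. Fix $\eta$ so small that $\eta^{-\eta}(1+p\eta)\le p^h$.

Call column $j$ \emph{light} for $x$ if $w_j(x)\le\eta n$. The restriction $x|_{W_j}$ is determined by the vector $(xv_i^j)_{i\in I_j}$, which has $w_j(x)$ nonzero coordinates. So for each $j$,
\begin{equation}\label{eqlight}
\#\{x|_{W_j}:\text{column $j$ is light for $x$}\}\le p^{hn}.
\end{equation}
The columns that are not light contribute to $\Phi(x)$ a total factor of at most
\begin{equation}\label{eqheavy}
f(\eta n)^{n+u}=1+O(n\rho^{\eta n}).
\end{equation}
We now split the nonzero $x$ into three classes.

\textbf{Case 1:} \emph{No column is light.} There are at most $p^n$ such vectors, so by \eqref{eqheavy} they contribute at most $1+O(n\rho^{\eta n})$ to $S(M)$.

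\textbf{Case 2:} \emph{At least one and at most $\theta n$ columns are light.} Such an $x$ is determined by the index $j$ of a light column, the restriction $x|_{W_j}$, and the at most $\alpha n$ values $xv_i^j$ with $i\notin I_j$. By \eqref{eqlight}, there are at most $(n+u)p^{(h+\alpha)n}$ of these vectors. Each has $\Phi(x)=O(p^{\theta n})$ by \eqref{eqheavy} and $f\le p$. Their contribution to $S(M)$ is therefore
\[
O\big(n\,p^{(\alpha+\theta+h-1)n}\big).
\]

\textbf{Case 3:} \emph{More than $\theta n$ columns are light.} Given such an $x$, draw $j_1,\dots,j_\ell$ independently and uniformly from its light columns. Each $u_i$ lies outside $W_{j_1}\cup\dots\cup W_{j_\ell}$ with probability at most $(\beta/\theta)^\ell$. So for some choice of light columns $j_1,\dots,j_\ell$, this union misses at most $(\beta/\theta)^\ell n$ of the $u_i$. The vector $x$ is determined by these $\ell$ indices, its restrictions to $W_{j_1},\dots,W_{j_\ell}$, and its values on the missed $u_i$. By \eqref{eqlight}, the number of vectors in this class is at most
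\[
(n+u)^\ell p^{(\ell h+(\beta/\theta)^\ell)n}.
\]
Since $x\ne0$, there is an $i$ with $xu_i\ne0$. At least $(1-\beta)n$ indices $j$ satisfy $u_i\in W_j$, and each of them has $w_j(x)\ge1$, so that $f(w_j(x))\le p^{1-\kappa}$. Hence $\Phi(x)\le p^{n+u-\kappa(1-\beta)n}$, and the contribution of this class to $S(M)$ is
\[
O\big(n^\ell p^{(\ell h+(\beta/\theta)^\ell-\kappa(1-\beta))n}\big).
\]

By \eqref{eqconstants}, the contributions in Cases 2 and 3 are exponentially small in $n$, as is the error term in Case 1.
\end{proof}

\section{Proof of Proposition \ref{mainprop}({\normalfont b})}\label{sectb}

We cut $x$ into blocks of logarithmic length. By part (a), summing over the nonzero values of one block costs a factor of at most about $1$. A zero block next to a nonzero block gives a saving, which pays for the choice of the set of nonzero blocks.

\begin{proof}[Proof of Proposition \ref{mainprop}(b)]
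Apply part (a) to Haar-random $m\times m$ matrices, with $\alpha=\beta=1/3$. For these matrices $w_j(y)=|y|$ for every $j$, so there is $c=c(p,\varepsilon)>0$ such that
\begin{equation}\label{eqblock}
\sum_{y\in\F_p^m\setminus\{0\}}\left(\frac{f(|y|)}{p}\right)^m\le1+e^{-cm}\qquad\text{for all large $m$.}
\end{equation}
Take $C>4\max\{1/c,\,1/(\kappa\log p)\}$ and put $b=\lfloor(C/4)\log n\rfloor$, so that
\begin{equation}\label{eqb}
ne^{-cb}\to0\qquad\text{and}\qquad np^{-\kappa b}\to0.
\end{equation}
For large $n$, partition $[n]$ into consecutive intervals $J_1,\dots,J_r$ whose lengths lie between $b$ and $2b$. If $i$ and $j$ belong to the same interval or to adjacent intervals, then $|i-j|<4b\le C\log n$, so $M_{ij}$ is $\varepsilon$-balanced.

Write a nonzero $x\in\F_p^n$ as $(x^{(1)},\dots,x^{(r)})$ with $x^{(s)}\in\F_p^{J_s}$, and let
\[
A=\{s\in[r]:x^{(s)}\ne0\},\qquad\partial A=\{s\in[r]\setminus A:s-1\in A\text{ or }s+1\in A\}.
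\]
For $j\in J_s$, we have $w_j(x)\ge|x^{(s)}|$ if $s\in A$, and $w_j(x)\ge1$ if $s\in\partial A$. Using $f\le p$ for the other columns,
\[
p^{-n}\Phi(x)=\prod_{j=1}^n\frac{f(w_j(x))}{p}\le p^{-\kappa b|\partial A|}\prod_{s\in A}\left(\frac{f(|x^{(s)}|)}{p}\right)^{|J_s|}.
\]
Sum this over all $x$ with a given set $A$. The sum factors over the blocks $s\in A$, so by \eqref{eqblock} it is at most $p^{-\kappa b|\partial A|}(1+e^{-cb})^n$.

It remains to count the nonempty sets $A$ with $|\partial A|=t$. If $t=0$, then $A=[r]$. If $t\ge1$, then deleting $\partial A$ from $[r]$ leaves at most $t+1$ intervals, each contained in $A$ or disjoint from it, so there are at most $n^t2^{t+1}\le(4n)^t$ such sets. Therefore
\[
S(M)\le(1+e^{-cb})^n\sum_{t\ge0}\big(4np^{-\kappa b}\big)^t,
\]
and the right side tends to $1$ by \eqref{eqb}.
\end{proof}

\end{document}
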